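\documentclass[preprint]{elsarticle}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lt}{\widetilde{L}^{d,\infty}}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\eop}{\hfill$\square$}
\begin{document}
\begin{frontmatter}
\title{Uniqueness and non-uniqueness of mild solutions to the Navier-Stokes equations in $L^\beta(0,T;L^{d,\infty})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $d\ge3$. Zhan proved that mild solutions of the forced Navier-Stokes equations are unique in $C((0,T];\Lt(\R^d))\cap L^\beta(0,T;\Lt(\R^d))$ for $\beta>2d/(d-2)$, provided that one solution is continuous at $t=0$. We prove uniqueness at the endpoint $\beta=2d/(d-2)$, and a logarithm beyond it, without time continuity. We also show that Zhan's statement is false for every $\beta<2d/(d-1)$. The counterexample has zero initial data and a smooth force that is flat at $t=0$. It is smooth for $t>0$, and its energy is $t^{-1/2+o(1)}$. The range $2d/(d-1)\le\beta<2d/(d-2)$ remains open.
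\end{abstract}
\end{frontmatter}

\section{Introduction}
We study, for $d\ge3$ and $0<T<\infty$, the Cauchy problem
\begin{equation}\label{NS}
\partial_tu-\Delta u+\nabla\cdot(u\otimes u)+\nabla P=f,\quad \nabla\cdot u=0\quad\text{in }(0,T)\times\R^d,\qquad u(0)=u_0 ,
\end{equation}
where $\nabla\cdot(a\otimes b)=(a\cdot\nabla)b$ for divergence free $a$. For $f=0$, uniqueness in $C([0,T];L^3(\R^3))$ is due to Furioli, Lemari\'e-Rieusset and Terraneo \cite{FLT}, with other proofs in \cite{Me,Mo}. Lions and Masmoudi \cite{LM} treated $L^\infty(0,T;L^d)$ for $d\ge4$. Forced solutions in $L^{d,\infty}$ were studied in \cite{Ya,FNT,OT}, and Albritton, Bru\'e and Colombo \cite{ABC} showed that a large critical force can destroy uniqueness. Put
$$\beta_*=\frac{2d}{d-2}.$$
Zhan \cite[Theorem 1]{Zh} proved that two mild solutions in $C((0,T];\Lt_\sigma)\cap L^\beta(0,T;\Lt_\sigma)$ coincide if $\beta>\beta_*$ and the same data admit a solution in $C([0,T_0];\Lt_\sigma)$ for some $T_0>0$. The pair $(\beta_*,d)$ lies on Shinbrot's line $2/\beta+2/q=1$ \cite{Sh}. On the part $q\ge4$ of this line, three-dimensional very weak solutions with $L^2$ data satisfy the energy equality \cite{Ga,BC}.

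A counterexample to Zhan's statement with a smaller $\beta$ must be regular at all positive times. This excludes convex integration solutions such as those of \cite{BV,CL}. Building on \cite{CP}, Cheskidov, Dai and Palasek \cite{CDP1} constructed unforced solutions on $\mathbb T^d$ that are smooth except at one instant and lie in $L^2(0,T;L^q)$ for all $q<\infty$. This gives non-uniqueness on the torus for $\beta=2$. Their cascade is only logarithmically intermittent. Cascades concentrated on sets of positive codimension were obtained in a dyadic model \cite{CDP2}. See \cite{CLi} for the advection-diffusion equation.

Our purpose is to locate the critical value of $\beta$ from both sides. We begin with two definitions.

\hd{Definition 1.} We write $\|\cdot\|_{p,\infty}$ for the norm of $L^{p,\infty}(\R^d)$ as the dual of $L^{p',1}$. The space $\Lt$ is the closure of $L^{d,\infty}\cap L^\infty$ in $L^{d,\infty}$. The subscript $\sigma$ marks divergence free fields, and $\PP$ is the Leray projection. For $0<\epsilon\le1\le K$, let $\A(\epsilon,K)$ be the set of $g$ with $\|g\|_{d,\infty}\le K$ that can be written as $g=g_1+g_2$, where $\|g_1\|_{d,\infty}\le\epsilon$ and $\|g_2\|_{\infty}\le K$.

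\hd{Definition 2} (mild solution)\textbf{.} Let $u_0\in L^{d,\infty}_\sigma$, and let $f\in L^1(0,T;L^1)$ or $f\in L^1(0,T;L^{r,\infty})$ with $1<r<\infty$. A field $u\in L^2(0,T;L^{d,\infty}_\sigma)$ is a mild solution if
$$u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}\PP\big(f-\nabla\cdot(u\otimes u)\big)\,ds\qquad\text{in }\mathcal S'\text{ for every }t\in[0,T].$$
Thus $u$ is continuous with values in $\mathcal S'$. Solutions on other intervals are defined in the same way.

\medskip
We can now state the two main results.

\hd{Theorem 1.} There is $\epsilon_0=\epsilon_0(d)>0$ with the following property. Let $u,v$ be mild solutions on $[0,T]$ with the same $u_0$ and $f$. Assume that:
\begin{itemize}
\item[(i)] there is $K$ such that $v(t)\in\A(\epsilon_0,K)$ for all $t\in[0,T]$;
\item[(ii)] for every $t\in(0,T)$ there is $K_t$ such that $u(t)\in\A(\epsilon_0,K_t)$;
\item[(iii)] $u\in L^\beta(0,T;L^{d,\infty})$ for some $\beta>2$, and for every $a\in[0,T)$
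\begin{equation}\label{growth}
\|u\|_{L^\beta(a,a+t;L^{d,\infty})}=O\big(t^{1/\beta-1/\beta_*}|\log t|^{1/\beta_*}\big)\qquad\text{as }t\to0^+.
\end{equation}
\end{itemize}
Then $u=v$.

\hd{Remark 1.} Condition (i) holds if $v\in C([0,T];\Lt)$. Condition (ii) holds if $u(t)\in\Lt$ for each $t$, with no continuity or uniformity. Condition (iii) holds if $\|u(\cdot)\|_{d,\infty}$ lies in $L^{\beta_*}(0,T)$, or only in $L^{\beta_*,\infty}(0,T)$. It also holds if this norm is locally bounded on $(0,T]$ and is $O((|\log t|/t)^{1/\beta_*})$ at $0$. To recover Zhan's theorem, apply Theorem 1 on $[0,T_0]$. The first solution is then continuous on $[0,T]$ and can serve as $v$.

\hd{Theorem 2.} Let $d\ge3$ and $u_0=0$. There are $T>0$, a force $f$ and two mild solutions $u,v$ of \eqref{NS} such that, for every $l\in\mathbb N$,
$$f,v\in C^\infty([0,T];H^l(\R^d)),\qquad u\in C^\infty((0,T];H^l(\R^d)),$$
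all derivatives of $f$ vanish at $t=0$, and, as $t\to0^+$,
\begin{equation}\label{rates}
\|u(t)\|_{2}=t^{-\frac14+o(1)},\qquad \|u(t)\|_{\gamma}\le t^{-\frac12+\frac1{2\gamma}-o(1)}\quad(2\le\gamma\le\infty).
\end{equation}
In particular $u\ne v$, and $u\in L^\beta(0,T;L^d)$ for every $\beta<2d/(d-1)$.

\hd{Corollary 1.} (i) The statement of \cite[Theorem 1]{Zh} is true for $\beta\ge2d/(d-2)$ and false for $2\le\beta<2d/(d-1)$.

(ii) If $f=0$, at most one mild solution with given data satisfies condition (iii) and $u(t)\in\Lt$ for all $t\in[0,T)$.

\hd{Remark 2.} We do not determine the optimal exponent. For $d=3$ we place it between $3$ and $6$. The dyadic results of \cite{CDP2} suggest that it is $\beta_*$. Unlike the example of \cite{CDP1}, ours needs a force. Like that example, it has unbounded energy.

\medskip
The proof of Theorem 1 uses the energy of $u-v$ instead of the dual problem. A frequency splitting in the spirit of Schonbek \cite{Sc} shows that this energy, if nonzero, would become infinite at a positive time. Baire's theorem replaces time continuity.

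Theorem 2 uses the mechanism of \cite{CP,CDP1}: a decaying shear flow creates a coarser one through its Reynolds stress. Thin pipes, as in \cite{DS,BV}, make the cascade sparse, but they need a much larger Reynolds number than the flow they create. We rebuild this Reynolds number through a long chain of slightly tilted sheets. Each level has its own frequency variable, and we use exponential weights as in \cite{FT}. The force only removes Fourier modes smaller than any power of $t$; see \cite{Pa} for a related use of forcing.

Section 2 collects standard estimates. Theorem 1 and Corollary 1(ii) are proved in Section 3, and Theorem 2 in Section 4. Corollary 1(i) follows from the two theorems and Remark 1.

\section{Preliminaries}
The following facts are known; see \cite{LR}, and \cite{Me,Ya} for Proposition 2(ii).

\hd{Proposition 1.} (i) $\|gh\|_{r,\infty}\le C\|g\|_{d,\infty}\|h\|_{p,\infty}$ if $1/r=1/p+1/d<1$.

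(ii) $\|gh\|_2\le C\|g\|_{d,\infty}\|\nabla h\|_2$ and, by duality, $\|gh\|_{\dot H^{-1}}\le C\|g\|_{d,\infty}\|h\|_2$.

(iii) $\|g\|_2\le C\|g\|_{p,\infty}^\theta\|g\|_{d,\infty}^{1-\theta}$ if $1<p<2$ and $1/2=\theta/p+(1-\theta)/d$.

\hd{Proposition 2.} Put $\D_aF(t)=\int_a^te^{(t-s)\Delta}\PP\nabla\cdot F\,ds$.

(i) $e^{t\Delta}\PP\nabla\cdot$ has norm at most $Ct^{-1/2}$ on $L^2$ and on $L^{p,\infty}$, $1<p<\infty$.

(ii) $\sup_t\|\D_aF(t)\|_{d,\infty}\le C\sup_t\|F(t)\|_{d/2,\infty}$.

(iii) $\|\D_aF\|_{L^2_tL^2_x}\le C\|F\|_{L^2_t\dot H^{-1}_x}$.

\medskip
By weak-$*$ compactness, $\A(\epsilon,K)$ is closed under limits of sequences in $\mathcal S'$. If $g\in\A(\epsilon,K)$, then $\|g1_{\{|g|>2K\}}\|_{d,\infty}\le2\epsilon$. We use this splitting, which is measurable in time.

\section{Proof of the uniqueness}
All solutions in this section have the same force. We take $\epsilon_0$ small enough for Lemmas 1 and 3. For two solutions $u,v$ we put $w=u-v$ and $m(t)=\|u(t)\|_{d,\infty}+\|v(t)\|_{d,\infty}$. Then
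\begin{equation}\label{diff}
w(t)=e^{(t-a)\Delta}w(a)-\D_a(u\otimes w+w\otimes v)(t).
\end{equation}

\hd{Lemma 1.} Let $\epsilon\le\epsilon_0$. Let $v$ be a solution on $[a,T]$ with values in $\A(\epsilon,K)$, and let $g\in\A(\epsilon,K)$ be divergence free. There is $\delta=\delta(\epsilon,K)>0$ and a solution $\tilde v$ on $[a,\min(a+\delta,T)]$ with $\tilde v(a)=g$ and values in $\A(4\epsilon,4K)$.

\hd{Proof.} The field $h=v+e^{(t-a)\Delta}(g-v(a))$ takes values in $\A(3\epsilon,3K)$. We seek $\tilde v=h+z$ with $z=-\D_a((h+z)\otimes(h+z)-v\otimes v)$ in the ball $\sup_t\|z\|_{d,\infty}\le\epsilon$. Split $h$ and $v$ into small and bounded parts. Use Proposition 2(i) for products with a bounded factor, and Proposition 2(ii) for the others. The right-hand side has norm at most $C\epsilon^2+CK^2\sqrt\delta$ and Lipschitz constant at most $C\epsilon+CK\sqrt\delta$. For small $\delta$ it is a contraction of the ball. \eop

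\hd{Lemma 2.} If $w(a)=0$ and $m\in L^\beta(a,b)$ with $\beta>2$, then $w\in L^\beta(a,b;L^2)$.

\hd{Proof.} For integers $1\le j\le d-2$, \eqref{diff} gives
$$\|w(t)\|_{d/(j+1),\infty}\le C\int_a^t(t-s)^{-1/2}m(s)\|w(s)\|_{d/j,\infty}\,ds .$$
Since $t^{-1/2}\in L^{\beta'}(0,b-a)$, Young's inequality and induction give $w\in L^\beta(a,b;L^{d/(d-1),\infty})$. Now apply Proposition 1(iii). \eop

\hd{Lemma 3.} Let $u$ and $v$ take values in $\A(4\epsilon_0,K')$ and $\A(4\epsilon_0,K)$ on $[a,b]$. Assume that $w(a)\in L^2$ and $w\in L^2((a,b)\times\R^d)$. Then $\mathcal E(t)=e^{-8K^2t}\|w(t)\|_2^2$ satisfies
\begin{equation}\label{EI}
\mathcal E(t)+\int_s^te^{-8K^2t'}\|\nabla w(t')\|_2^2\,dt'\le\mathcal E(s)<\infty
\end{equation}
for $a\le s<t\le b$.

\hd{Proof.} Consider $\partial_tz-\Delta z+\PP\nabla\cdot(u\otimes z+z\otimes v)=0$ with $z(a)=w(a)$. By Proposition 1(ii), the associated form is bounded on $H^1_\sigma$. The term containing $u$ vanishes on the diagonal, because $\nabla\cdot u=0$. The term containing $v$ is at most
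$$C\epsilon_0\|\nabla z\|_2^2+2K\|z\|_2\|\nabla z\|_2\le\tfrac12\|\nabla z\|_2^2+4K^2\|z\|_2^2 .$$
Hence there is a variational solution $z\in C([a,b];L^2)\cap L^2(a,b;H^1)$, and it satisfies \eqref{EI}.

The difference $y=z-w$ lies in $L^2_{t,x}$ and solves $y=-\D_a(u\otimes y+y\otimes v)$. On $(a,a+\delta)$, Propositions 1(ii) and 2(i),(iii) give
$$\|y\|_{L^2_{t,x}}\le C\big(\epsilon_0+(K+K')\sqrt\delta\big)\|y\|_{L^2_{t,x}}.$$
So $y=0$ there if $\delta$ is small, and we repeat the argument to reach $b$. \eop

\hd{Lemma 4.} Let $w(0)=0$ and $\beta>2$, and assume that $\|m\|_{L^\beta(0,t)}\le Ct^{1/\beta-1/\beta_*}|\log t|^{1/\beta_*}$ for small $t$. If \eqref{EI} holds for $0<s<t<b$, then $w=0$ on $(0,b)$.

\hd{Proof.} Suppose not. Put $\theta=2/\beta_*<1$, $t_i=2^{-i}$ and $E_i=\mathcal E(t_i)$. We only consider large $i$, for which $E_i$ is positive and nondecreasing. Lemma 2 and the monotonicity of $\mathcal E$ give $E_i\le C2^{2i/\beta}$. Thus $F_i=\max_{j\ge0}2^{-j}E_{i+j}$ exists, and
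$$F_i=\max(E_i,F_{i+1}/2),\qquad F_i\le F_{i+1}\le2F_i .$$
Call $i$ good if $F_i=E_i$. There are infinitely many good indices, since $2^{-i}E_i\to0$.

By Chebyshev's inequality there is $s\in(t_{i+1},t_i)$ with
$$\|\nabla w(s)\|_2^2\le C(E_{i+1}-E_i)/t_i,\qquad m(s)\le C(i/t_i)^{\theta/2}.$$
Since $1-\theta/2>1/2$, we also have
$$Y:=\int_0^sm\|w\|_2\,dt\le C\sum_{j\ge0}(i+j)^{\theta/2}t_{i+j}^{1-\theta/2}E_{i+j+1}^{1/2}\le Ci^{\theta/2}t_i^{1-\theta/2}F_i^{1/2}.$$
For $\rho>0$ and $p=2d/(d+2)$, \eqref{diff} gives $\|e^{\rho\Delta}w(s)\|_{p,\infty}\le C\rho^{-1/2}Y$. Proposition 1(iii) then yields
$$\|w(s)\|_2\le\sqrt\rho\,\|\nabla w(s)\|_2+C(\rho^{-1/2}Y)^\theta m(s)^{1-\theta}.$$
With $\rho=\kappa t_i$ this becomes $E_i\le C\kappa(E_{i+1}-E_i)+C(iF_i/\kappa)^\theta$.

Let $Z_i=F_i^{1-1/\theta}$, a positive nonincreasing sequence. For good $i$ choose $\kappa=C'iZ_i$, with $C'$ so large that the last term is at most $E_i/2$. We get
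$$2\ge\frac{F_{i+1}}{F_i}\ge1+\frac{c}{iZ_i}.$$
Hence $Z_i\ge c/i$ and $Z_i-Z_{i+1}\ge c'/i$ for good $i$. At every other index $F_i$ doubles. So if $I$ is good, at most $C\log I$ indices below $I$ are not good. Therefore $\sum_{i\text{ good}}1/i=\infty$, which contradicts $Z_i>0$. \eop

\hd{Proof of Theorem 1.} Call an open interval $J\subset(0,T)$ regular if the following holds. Whenever $J'\subset J$ is an open interval and $\tilde v$ is a solution on $J'$ with values in some $\A(4\epsilon_0,K)$ and $u-\tilde v\in L^2(J'\times\R^d)$, the difference $u-\tilde v$ satisfies \eqref{EI} for all $s<t$ in $J'$. This is a local property. Let $\Sigma$ be the relatively closed set of points of $(0,T)$ that lie in no regular interval. We claim that $\Sigma=\emptyset$.

Suppose otherwise. By (ii), $\Sigma$ is covered by the relatively closed sets $\{t:u(t)\in\A(\epsilon_0,K)\}$, $K\in\mathbb N$. Baire's theorem gives $K$ and an open interval $J$ meeting $\Sigma$ such that $u(t)\in\A(\epsilon_0,K)$ on $\Sigma\cap J$. We may assume that (i) holds with this $K$ and that $|J|<\delta(\epsilon_0,K)$. Put $t_0=\inf(\Sigma\cap J)$.

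Let $t\in J\setminus\Sigma$ with $t>t_0$, and let $a$ be the last point of $\Sigma$ before $t$. Lemma 1 gives a solution $\tilde v$ with $\tilde v(a)=u(a)$. The interval $(a,t)$ is regular, so (iii) and Lemmas 2 and 4 give $u=\tilde v$ on $[a,t]$. Thus $u$ takes values in $\A(4\epsilon_0,4K)$ on all of $J\cap[t_0,T)$.

To the right of $t_0$, Lemma 3 started from almost any time gives \eqref{EI}. If $t_0\in J$, the part of $J$ to the left of $t_0$ is regular. There \eqref{EI} extends to $t=t_0$ by weak lower semicontinuity, and Lemma 3 continues it past $t_0$. So $J$ is regular, a contradiction.

Hence $(0,T)$ is regular, and Lemmas 2 and 4 give $u=v$. \eop

\hd{Proof of Corollary 1(ii).} Let $a$ be the largest time up to which two such solutions agree, and suppose that $a<T$. Apply Lemma 1 with $v=0$ and $\epsilon=\epsilon_0/4$ to their common value at $a$. By Theorem 1, both equal the resulting solution for a short time. This contradicts the choice of $a$. \eop

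\section{Proof of the non-uniqueness}
The notation of this section is independent of Section 3.

\hd{Parameters.} Divide the integers $k\ge1$, called levels, into consecutive blocks of lengths $n=10,11,\dots$. Label the levels of block $n$, in increasing order, by $h=n,n-1,\dots,1$. The first level of a block is a \emph{pipe} and the others are \emph{sheets}. We usually omit the index $k$. Set
$$\lambda=e^{n^8},\qquad G=\lambda^{2h},\qquad B=\lambda^{h+1},\qquad Q=\lambda^{1+h(h+1)/2},\qquad\tau=G/Q\le1,$$
and $r_0=G_0=B_0=Q_0=\tau_0=1$. The thickness $r$, spacing $s$ and volume fraction $\mu$ are
$$\begin{array}{lllll}
\text{sheet:}&\alpha=\lambda^2B,&\mu=1,&s=r_{k-1}/\alpha,&r=s;\\[2pt]
\text{pipe:}&\alpha=\lambda^6B^4,&\mu=Q_{k-1}/Q^2,&s=r_{k-1}/\alpha^2,&r=s\sqrt{\mu/\alpha}.
\end{array}$$
Put $w=\alpha r$, $\ell=r_{k-1}/\tau_{k-1}$ and $V=\mu_1\cdots\mu_k$. Comparing exponents gives
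\begin{align}
\text{always:}\quad&\mu Q^2\tau_{k-1}^2=G_{k-1},\quad w\le r_{k-1},\quad s\le r_{k-1}/\lambda^2,\quad \ell_{k+1}\le Qw/B\le\ell;\label{Pa}\\
\text{sheet:}\quad&Q\tau_{k-1}=B,\quad G_{k-1}=B^2=\lambda^2G,\quad B_{k-1}=\lambda B,\quad\tau_{k-1}\le\tau,\quad\alpha_{k-1}\ge\alpha;\label{Ps}\\
\text{pipe:}\quad&\tau_{k-1}=1,\quad G_{k-1}=B_{k-1}=Q_{k-1}\le\lambda^2,\quad\mu=rw/s^2,\quad\lambda\le s/w\le Q/B.\label{Pp}
\end{align}
Block $n$ multiplies both $r$ and $V$ by $\lambda^{-n^2+O(n)}$. Hence
\begin{equation}\label{asym}
\log(1/r),\ \log(1/s),\ \log(1/V)=n^{11}/11+O(n^{10}),\qquad\log Q=O(n^{10}).
\end{equation}
All estimates below are for large $k$, so that $k\le n^2\le3k$ and $\lambda\ge e^{k^4}$. We write $a\lesssim b$ for $a\le e^{Ck^2}b$, where $C$ depends only on $d$. This absorbs powers of $k$ and $\log(1/r)$, but is negligible against $\lambda$.

Fix orthonormal vectors $e_0,p_0,q_0\in\R^d$ and define
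$$e_k=\frac{e_{k-1}+\tau_{k-1}p_{k-1}}{\sqrt{1+\tau_{k-1}^2}},\qquad p_k=q_{k-1},\qquad q_k=\frac{p_{k-1}-\tau_{k-1}e_{k-1}}{\sqrt{1+\tau_{k-1}^2}} .$$
Let $E_k=\{p_k,q_k\}^\perp$. The projections onto $E_k$ and $E_{k-1}$ differ in norm by at most $\tau_{k-1}$. We write $v_E,v_p,v_q$ for the components of a vector, and $S_{EE},S_{Ep},\dots$ for the blocks of a symmetric matrix.

\hd{Frequencies.} Let $\nu=(\zeta_0,\zeta_1,\dots)$ range over finitely supported sequences with $\zeta_0\in\R^d$, where $s_j\zeta_j\in\mathbb Zp_j$ for a sheet and $s_j\zeta_j\in\mathbb Zp_j+\mathbb Zq_j$ for a pipe. The measure $d\nu$ is Lebesgue measure times counting measure. Put
$$\xi=\sum_j\zeta_j,\qquad|\nu|=|\zeta_0|+\sum_{j\ge1}\big(r_j|\zeta_j\cdot p_j|+w_j|\zeta_j\cdot q_j|\big),\qquad W=|\nu|+\sqrt t\,|\xi| .$$
A function $\hat F(\nu)$ represents the field $F(x)=\int\hat F(\nu)e^{i\xi\cdot x}d\nu$. Products of fields are represented by convolutions in $\nu$. For vectors, $*$ denotes convolution with the symmetrized tensor product. The weight $W$ is subadditive in $\nu$.

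Let $\B_k=\{\nu:|\nu|\le k^{12},\ \zeta_j=0\text{ for }j>k\}$ and $\langle g\rangle=(V\int_{\B_k}g^2d\nu)^{1/2}$. Counting lattice points gives $\langle1\rangle\lesssim1$. If $\zeta_j=0$ for all $j>i$, then
\begin{equation}\label{freq}
|\xi-\zeta_i|\le|\nu|/r_{i-1},\qquad|\xi\cdot q_i|\le|\nu|/w_i,\qquad|\xi_{E_i}|\le i|\nu|/\ell_i .
\end{equation}
For the last bound use $|(\zeta_j)_{E_i}|\le(\tau_j+\dots+\tau_{i-1})|\zeta_j|$ and $\tau_l/r_j\le1/\ell_{l+1}\le1/\ell_i$ for $1\le j\le l<i$. Suppose also that $|\nu|\le k^{12}$, that $\zeta_i\ne0$, and that $i$ lies in the block of $k$ or a later one. Then
\begin{equation}\label{gap}
|\xi-\zeta_i|\le1/(2s_i),\qquad|\xi|\ge|\zeta_i|/2\ge1/(2s_i).
\end{equation}

\hd{The truncated equation.} Let $\chi(t,\nu)=\chi_0(W/\log^2t)$, where $0\le\chi_0\le1$ is smooth, equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. Put $T_k=k^{26}s_k^2$ and $I_k=[T_{k+1},T_k]$. Near $I_k$ we have $\log^2t\le Ck^{11}$, so by \eqref{gap} the function $\chi(t,\cdot)$ is supported in $\B_k$. We solve
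\begin{equation}\label{sys}
\hat u=i\chi\,\PP(\xi)\hat S\xi,\qquad\partial_t\hat S+|\xi|^2\hat S=-\hat u*\hat u\qquad\text{on }I_k\times\B_k ,
\end{equation}
where $\hat S$ is a symmetric matrix and $\PP(\xi)$ is the projection onto $\xi^\perp$. We use the norms
\begin{gather*}
[S]_k=G^{-1}\max\big\{\tau^2|S_{EE}|,\ \tau|S_{Ep}|,\ \tau|S_{Eq}|,\ |S_{pp}|,\ |S_{qq}|,\ (G/B)|S_{pq}|\big\},\\
\|\hat S\|_k=V^{-1}\sup_{\B_k}e^{|\nu|}[\hat S(\nu)]_k,\qquad
|v|_\Gamma=\frac{|v_E|}Q+\frac1\Gamma\Big(\frac{|v_q|}B+\lambda|v_p|\Big),\\
\|\hat u\|_X^2=V^{-1}\int_{I_k}\int e^{2W}|\hat u|_{\Gamma_t}^2\,d\nu\,dt,\qquad\Gamma_t=1+\sqrt t/w .
\end{gather*}
Elements of $X$ are required to vanish outside the support of $\chi$. For $\nu\in\B_k$ put
$$\rho=\min(s,1/|\xi|),\qquad z=\rho\xi,\qquad y=\rho/w,\qquad\Gamma=1+y .$$
By \eqref{Pa}--\eqref{Pp} and \eqref{freq},
\begin{equation}\label{z}
|z|\le1,\qquad|z_E|\lesssim yB/Q,\qquad|z_q|\lesssim y/\Gamma,\qquad B\Gamma,\ B\Gamma_t\lesssim Q .
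\end{equation}
On the support of $\chi$ we have $t\lesssim\rho^2$. The integral of $\max(1,\Gamma/\Gamma_t)^2$ over these times is $\lesssim\rho^2$. Therefore
\begin{equation}\label{toX}
e^W|\hat u|_\Gamma\le Vg(\nu)/\rho\quad\Longrightarrow\quad\|\hat u\|_X\lesssim\langle g\rangle .
\end{equation}
Call a symmetric matrix $S$ admissible at $\nu$ if
$$|S_{EE}|\le\lambda Q^2,\quad|S_{Eq}|\le\lambda QB\Gamma,\quad|S_{pp}|,|S_{qq}|\le\lambda B^2\Gamma^2,\quad|S_{Ep}|\le Q\Gamma,\quad|S_{pq}|\le B\Gamma^2 .$$
Matrices with $[S]_k\le1$ are admissible. So is the symmetric part of $\lambda v\otimes v'$ when $|v|_\Gamma,|v'|_\Gamma\le1$.

\hd{Lemma 5.} We have $\langle\Gamma\rangle\lesssim1$. There is $g$ with $\langle g\rangle\lesssim1/\lambda$ such that, for all $S$ admissible at $\nu\in\B_k$,
$$\PP(\xi)Sz=z_p(S_{Ep}+S_{pq}q)+R,\qquad|R|_\Gamma\le g(\nu).$$
In particular $|\PP(\xi)Sz|_\Gamma\le2\Gamma+g$.

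\hd{Proof.} Let $b$ be the pipe in the block of $k$, and put $\vartheta=(1+s_b|\zeta_b|)^{-1}$. Summing $\vartheta^2$ over the two-dimensional lattice gives only a logarithm, so $\langle\vartheta\rangle\lesssim\sqrt{\mu_b}$. For a sheet, $y\le1/\alpha$. For a pipe, $\rho\le4s\vartheta$ by \eqref{gap}, so $\langle y\rangle\lesssim s\sqrt\mu/w=\alpha^{-1/2}$. This proves the first claim.

Subtracting $S_{pp}I$ does not change $\PP(\xi)Sz$. By \eqref{z} it preserves admissibility up to a factor $\lesssim1$. So assume that $S_{pp}=0$, and put $y'=\lambda By$. From \eqref{z},
$$|S_{EE}z_E+S_{Eq}z_q|\lesssim Qy',\qquad|S_{Eq}\cdot z_E+S_{qq}z_q|\lesssim B\Gamma y',\qquad|(Sz)_p|\lesssim B\Gamma y .$$
Hence
$$|Sz-z_p(S_{Ep}+S_{pq}q)|_\Gamma\lesssim y',\qquad|z\cdot Sz|\lesssim By(\Gamma+y'),$$
and $\langle y'\rangle\lesssim1/\lambda$. It remains to treat $\pi z$, where $\pi=z\cdot Sz/|z|^2$. Note that $|v|_\Gamma\lesssim\lambda|v|/\Gamma$ for every vector $v$.

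\emph{Case 1: $\zeta_k\ne0$.} Here $|z|\ge1/2$, so $|\pi z|_\Gamma\lesssim y'+y'^2/\Gamma$. For a sheet this is $\lesssim1/\lambda$. For a pipe it is $\lesssim(\lambda B)^2y$, and $(\lambda B)^2\alpha^{-1/2}=1/\lambda$.

\emph{Case 2: $\zeta_k=0$ and $k$ is a pipe.} Here $\rho=s$, $|z|\lesssim\alpha^{-2}$ and $y^2=Q^2/(Q_{k-1}\alpha)$. Since $|\pi|\le|S|\lesssim\lambda Q^2$, we get
$$|\pi z|_\Gamma\lesssim\lambda^2Q^2/(\alpha^2y)=\lambda^2Q_{k-1}y/\alpha\le y .$$

\emph{Case 3: $\zeta_k=0$ and $k$ is a sheet.} Here $\rho=r$, $y=1/\alpha$ and $|z_p|\lesssim r/w_{k-1}\le\alpha^{-2}$. With \eqref{z} this gives $|z|_\Gamma\lesssim1/(\alpha B)$. We claim that
$$|\xi_E|\lesssim\tau_{k-1}|\xi|+\omega,$$
where $\omega=|\xi_{E_b}|$ if $\zeta_j=0$ for all $j>b$, and $\omega=0$ otherwise. In the first case this holds because $\tau$ is nondecreasing within a block. In the second case let $j>b$ be the last index with $\zeta_j\neq0$. Then $|\xi_{E_j}|\lesssim\tau_{j-1}/r_{j-1}\lesssim\tau_{k-1}|\xi|$ by \eqref{freq} and \eqref{gap}, and we pass from $E_j$ to $E_k$ in the same way.

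Since $Q\tau_{k-1}=B$, the claim gives $|\pi|\lesssim\lambda B^2+\lambda Q^2\omega^2/|\xi|^2$. Using also $|z|_\Gamma\lesssim\lambda r|\xi|$, we obtain
$$|\pi z|_\Gamma\lesssim\lambda^{-1}+\lambda^2Q^2r\,\omega^2/|\xi| .$$
Now $\omega\le|\xi|$ and $\omega\lesssim1/r_{b-1}$. If $\omega\neq0$ and $\zeta_b\ne0$, then $|\xi|\ge|\zeta_b|/2$. Hence $\omega^2/|\xi|\lesssim\vartheta/r_{b-1}$. As $Q\le Q_b$ and $r\le s_b\sqrt{\mu_b}$, the last term contributes
$$\lesssim\lambda^2Q_b^2\mu_bs_b/r_{b-1}=\lambda^2Q_{b-1}/\alpha_b^2\le1/\lambda$$
to $\langle g\rangle$. \eop

\hd{The profiles.} Let $\phi_\sigma(\theta)=\exp(\sigma^{-2}(\cos\theta-1))$. Put $\Phi_k=\phi_{r/s}(p\cdot x/s)$ for a sheet, and $\Phi_k=\phi_{r/s}(p\cdot x/s)\phi_{w/s}(q\cdot x/s)$ for a pipe. Define
$$a_k=e^{-2^{-k}|x|^2}\prod_{j=1}^k\Phi_j^{2^{j-k}}=a_{k-1}^{1/2}\Phi_k .$$
We represent $a_k$ and $a_{k-1}^{1/2}$ by the products of the Fourier transforms of their factors, with $\zeta_j$ dual to the $j$th factor. These products are even and nonnegative.

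For $0<\delta,\sigma\le1$ we have $|\phi_\sigma^\delta(\theta\pm3i\sigma)|\le e^{10}\phi^\delta_\sigma(\theta)$, and the mean of $\phi_\sigma^\delta$ lies between $c\sigma$ and $C\sigma\delta^{-1/2}$. Shifting contours bounds its $j$th Fourier coefficient by $C\sigma\delta^{-1/2}e^{-3\sigma|j|}$. Consequently
\begin{equation}\label{ahat}
0\le\hat a_k\lesssim Ve^{-3|\nu|},\qquad\hat a_k(0)\ge C^{-k}V .
\end{equation}
Put
$$\kappa_k=\frac1\mu\sum_{\zeta\ne0}\hat\Phi_k(\zeta)^2\frac{(\zeta\cdot p)^2}{2|\zeta|^2}.$$
For sheets this is a fixed positive number. For small $\sigma$, the squared coefficients of $\phi_\sigma$ have sum comparable to $\sigma$. By the bound above, a fixed fraction of that sum comes from $c\le\sigma|j|\le C$. Since $w\ge r$, it follows that $\kappa_k$ is bounded above and below for pipes too. So is the sequence defined by $c_0=1$ and $\kappa_kc_k^2=(1+\tau_{k-1}^2)c_{k-1}$, $c_k>0$. Define
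$$\hat Z_k=-c_kG\,\hat a_k\,(\tau^{-1}e+p)\otimes(\tau^{-1}e+p),\qquad\hat U=-ic_kQ\,(\zeta_k\cdot p)\,\hat a_k\,e^{-(t-T_{k+1})|\zeta_k|^2}e .$$
Then $\|\hat Z_k\|_k\lesssim1$. The first identity in \eqref{Pa} and the choice of $c_k$ give
\begin{equation}\label{ideal}
-\int_{T_{k+1}}^\infty\hat U*\hat U\,dt=-c_k^2\kappa_k\mu Q^2\,\hat a_{k-1}\,e\otimes e=\hat Z_{k-1}\qquad\text{on }\{\zeta_k=0\}.
\end{equation}

\hd{Lemma 6.} Let $\|\hat S^0-\hat Z_k\|_k\le1$. Then \eqref{sys} has a solution with $\hat S(T_{k+1})=\hat S^0$, and
\begin{equation}\label{step}
\|\hat u-\chi\hat U\|_X\lesssim\lambda^{-1}+\|\hat S^0-\hat Z_k\|_k,\qquad e^W|\hat S|\lesssim Q^2V .
\end{equation}
The map $\mathcal T_k:\hat S^0\mapsto\hat S(T_k)|_{\B_{k-1}}$ has Lipschitz constant $\lesssim1$ from $\|\cdot\|_k$ to $\|\cdot\|_{k-1}$, and
$$\|\mathcal T_k\hat Z_k-\hat Z_{k-1}\|_{k-1}\lesssim\lambda^{-1}.$$

\hd{Proof.} \emph{Step 1: existence.} The equation for $\hat S$ reads
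\begin{equation}\label{duh}
\hat S(t)=e^{-(t-T_{k+1})|\xi|^2}\hat S^0-\int_{T_{k+1}}^te^{-(t-t')|\xi|^2}(\hat u*\hat u)(t')\,dt' .
\end{equation}
Applying $i\chi\PP(\xi)(\cdot)\xi$ turns it into $\hat u=\mathcal L\hat S^0+\mathcal N(\hat u,\hat u)$, with $\mathcal L$ linear and $\mathcal N$ bilinear. We have $e^{W(t)}e^{-(t-t')|\xi|^2}\le2e^{W(t')}$ for $t'\le t$, and $W(T_{k+1})\le|\nu|+1$ on $\B_k$. If $(t,\nu)$ is in the support of $\chi$ and $t'\le t$, then $\Gamma_{t'}\lesssim\Gamma$.

By the Cauchy-Schwarz inequality in time and frequency, $e^W$ times the bilinear integral in \eqref{duh} is then an admissible matrix times a factor $\lesssim\lambda^{-1}V\|\hat u\|_X\|\hat u'\|_X$. Here $\hat u,\hat u'$ are its two arguments. Lemma 5 and \eqref{toX} give
$$\|\mathcal L\hat S^0\|_X\lesssim\|\hat S^0\|_k,\qquad\|\mathcal N(\hat u,\hat u')\|_X\lesssim\lambda^{-1}\|\hat u\|_X\|\hat u'\|_X .$$
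The contraction principle yields a solution with $\|\hat u\|_X\lesssim1$ and $\|\hat u-\mathcal L\hat S^0\|_X\lesssim1/\lambda$. It depends on $\hat S^0$ with Lipschitz constant $\lesssim1$. The second bound in \eqref{step} follows from \eqref{duh} and $|v|\lesssim Q|v|_{\Gamma_t}$.

\emph{Step 2: the leading term.} We have $(\hat Z_k)_{pq}=0$ and $(\hat Z_k)_{Ep}=-c_kQ\hat a_ke$. By Lemma 5, up to an error $\lesssim1/\lambda$ in $X$,
$$\mathcal L\hat Z_k=-i\chi c_kQ\,\xi_p\,\hat a_k\,e^{-(t-T_{k+1})|\xi|^2}e .$$
On $I_k\times\B_k$ we have $\sqrt t\,|\xi-\zeta_k|\le1$ and $\rho|\xi-\zeta_k|\le1/\lambda$. By the mean value theorem, replacing $\xi$ by $\zeta_k$ changes $\xi_pe^{-(t-T_{k+1})|\xi|^2}$ by at most $C|\xi-\zeta_k|e^{-\sqrt t|\xi|}$. Now \eqref{toX} proves the first bound in \eqref{step}.

We also need to remove the cutoff from $\chi\hat U$. Let $t\ge T_{k+1}$ and $\zeta_k\ne0$, and put $t''=t-T_{k+1}$. Wherever $\chi1_{I_k}\ne1$ we have $|\nu|+\sqrt{t''}|\zeta_k|\ge\log\lambda$. For $t\in I_k$ this follows from $\frac12\log^2t\le W\le3|\nu|+\sqrt{t''}|\zeta_k|$ and $t\le1/\lambda$. For $t>T_k$ it follows from $\sqrt{t''}|\zeta_k|\ge k^{13}/2$. So \eqref{ahat} gives
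\begin{equation}\label{tail}
\int_{T_{k+1}}^\infty\!\int e^{2|\nu|}|\hat U|^2d\nu\,dt\lesssim Q^2V,\qquad\int_{T_{k+1}}^\infty\!\int e^{2|\nu|}|(1-\chi1_{I_k})\hat U|^2d\nu\,dt\lesssim\frac{Q^2V}{\lambda^2}.
\end{equation}

\emph{Step 3: passing to level $k-1$.} For $t\in I_k$ we claim that
\begin{equation}\label{conv}
\mu[S]_{k-1}\lesssim\lambda^{-1}[S]_k,\qquad\mu[v\otimes v'+v'\otimes v]_{k-1}\lesssim|v|_{\Gamma_t}|v'|_{\Gamma_t}.
\end{equation}
For a pipe, $\mu[S]_{k-1}$ is comparable to $|S|/Q^2$ by \eqref{Pp}. Both claims follow from $|S|\le CQ^2G^{-1}[S]_k$ and $|v|\lesssim Q|v|_{\Gamma_t}$.

For a sheet, let $[S]_k\le1$ and pass to the frame of level $k-1$. In that frame the $EE$ block is $O(G/\tau^2)$, the $Ep$ and $Eq$ blocks are $O(G/\tau)$, and the $pp$ and $qq$ entries are $O(G)$. The $pq$ entry is at most $\tau_{k-1}Q+B=2B$. Likewise, if $|v|_{\Gamma_t}\le1$, its $E$, $p$ and $q$ components in that frame are $O(Q)$, $O(B)$ and $O(1)$. Both claims follow from \eqref{Ps}.

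Evaluate \eqref{duh} at $t=T_k$ on $\B_{k-1}$. By \eqref{conv} and the Cauchy-Schwarz inequality, the first term has norm $\lesssim\lambda^{-1}\|\hat S^0\|_k$, and the second is a bilinear map on $X$ of norm $\lesssim1$. This gives the Lipschitz bound.

Finally take $\hat S^0=\hat Z_k$. In the integral we replace the heat factor by $1$, since $T_k|\xi|^2\le1/\lambda$ on $\B_{k-1}$. We then replace $\hat u$ by $\chi\hat U$ using \eqref{step}, and $\chi1_{I_k}\hat U$ by $\hat U$ using \eqref{tail}. Each replacement costs $\lesssim1/\lambda$ in $\|\cdot\|_{k-1}$. By \eqref{ideal}, what remains is $\hat Z_{k-1}$. \eop

\hd{Proof of Theorem 2.} \emph{Step 1: the infinite cascade.} Fix a large $k_0$. For $K\ge k\ge k_0$ put $\hat S_k^K=\mathcal T_{k+1}\cdots\mathcal T_K\hat Z_K$, with $\hat S_k^k=\hat Z_k$. We use induction on $K$, and downward induction on $k$ for fixed $K$. Lemma 6 gives
$$\|\hat S_k^K-\hat S_k^{K-1}\|_k\le e^{CK^3-K^4}\qquad(K>k).$$
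The sum of these bounds over $K>k$ is at most $e^{-k^4/2}$, so all iterates stay in the domain of Lemma 6. The limits $\hat S_k$ as $K\to\infty$ satisfy $\mathcal T_k\hat S_k=\hat S_{k-1}$ and $\|\hat S_k-\hat Z_k\|_k\le e^{-k^4/2}$.

On each $I_k$, solve \eqref{sys} with data $\hat S_k$. Near $T_k$ the cutoff is supported in $\B_{k-1}$, where the systems for $k$ and $k-1$ agree. We obtain a divergence free field $u\in C^\infty((0,T_{k_0}];H^l)$ for every $l$. It is real, because the construction preserves the symmetry $\hat u(-\nu)=\overline{\hat u(\nu)}$. By \eqref{sys}, it solves the equations in \eqref{NS} for $t>0$, with the force represented by
$$\hat f=i(\partial_t\chi)\PP(\xi)\hat S\xi+i(1-\chi)\PP(\xi)(\hat u*\hat u)\xi .$$

\emph{Step 2: the force.} On $I_k$, the function $\hat f$ is supported where $W\ge\frac12\log^2t$, $|\nu|\le2k^{12}$ and $\zeta_j=0$ for $j>k$. By \eqref{asym}, the measure of this set and the values of $|\xi|$ on it are at most $1/t$. Each time derivative of $\chi$ costs a power of $1/t$. Starting from \eqref{step} and differentiating \eqref{sys}, we get $e^W|\partial_t^j\hat f|\le t^{-C_j}$. Hence
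$$\|\partial_t^jf(t)\|_{H^l}\le t^{-C_{j,l}}e^{-\frac12\log^2t}.$$
So $f$ extends smoothly to $t=0$ and is flat there. The classical local theory gives a smooth solution $v$ with this force and $v(0)=0$ on some $[0,T]$, $T\le T_{k_0}$.

\emph{Step 3: upper bounds.} If $\hat F$ is supported in $\B_k$, then
\begin{equation}\label{planch}
\|F\|_2^2\lesssim\int|\hat F|^2d\nu .
\end{equation}
Indeed, $F$ is a sum of functions with spectra in balls of radius $k^{12}$ centred at $\zeta_1+\dots+\zeta_k$. Suppose that two balls meet, and let $j$ be the last index at which their sequences differ. Then $1/s_j\le4k^{12}/r_{j-1}$, so $\lambda_j\le4k^{12}$. There are $O(\log k)$ such $j$, each with $e^{O(\log^2k)}$ possible values of $\zeta_j$. The overlap is therefore $\lesssim1$, and Plancherel's theorem gives \eqref{planch}.

Since $|\xi|\lesssim1/r$ on $\B_k$, \eqref{step} and \eqref{planch} give on $I_k$
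$$\|u\|_\infty\lesssim Q^2/r,\qquad\|u\|_2\lesssim Q^2V^{1/2}/r,\qquad\|u\|_{H^{-1}}\lesssim Q^2V^{1/2}.$$
By \eqref{asym}, $r$ and $V$ are $t^{1/2+o(1)}$ and $Q=t^{-o(1)}$. Interpolation gives the upper bounds in \eqref{rates}. In particular $u\in L^2(0,T;L^d)$, and $u(t)\to0$ in $H^{-1}$ as $t\to0$. Letting the initial time in Duhamel's formula tend to $0$ shows that $u$ is a mild solution with $u_0=0$.

\emph{Step 4: the lower bound.} Let $U^\chi$ be the field represented by $\chi\hat U$. By \eqref{step} and \eqref{planch},
$$\|u-U^\chi\|_{L^2(I_k\times\R^d)}\le e^{-k^4/3}QV^{1/2}.$$
By \eqref{gap}, the frequencies with $\xi_p>0$ in $U^\chi$ come exactly from the terms with $\zeta_k\cdot p>0$. All these terms are nonnegative multiples of $-ie$, so they do not cancel. By symmetry, $\|U^\chi\|_2^2\ge c\int|\chi\hat U|^2d\nu$.

The trace of \eqref{ideal} at $\nu=0$, together with \eqref{ahat}, gives $\iint|\hat U|^2d\nu\,dt\ge C^{-k}Q^2V$. Using \eqref{tail} we conclude that
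$$\|u\|^2_{L^2(I_k\times\R^d)}\ge C^{-k}Q^2V,\qquad\text{hence}\qquad\sup_{I_k}\|u\|_2\ge T_k^{-1/4+o(1)}.$$
The energy identity gives $\|u(t)\|_2\ge\|u(t')\|_2-\int_0^T\|f\|_2$ for $0<t<t'\le T$. For $t\in I_{k+1}$, choose $t'\in I_k$ where the supremum is attained. By \eqref{asym}, $\|u(t)\|_2\ge t^{-1/4+o(1)}$. This proves \eqref{rates}, and $u\ne v$ because $v$ is bounded in $L^2$. \eop

\end{document}
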